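\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\V{{\mathbb V}}\def\G{{\Gamma}}
\def\cA{{\mathcal A}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}\def\cX{{\mathcal X}}
\def\fe{{\mathfrak e}}\def\fh{{\mathfrak h}}\def\fk{{\mathfrak k}}
\def\fp{{\mathfrak p}}\def\fu{{\mathfrak u}}
\def\ba{{\mathbf a}}\def\bb{{\mathbf b}}\def\bw{{\mathbf w}}
\def\bP{{\mathbf P}}\def\bPhi{{\boldsymbol\Phi}}
\def\SL{{\mathrm{SL}}}\def\GL{{\mathrm{GL}}}\def\MHS{{\mathsf{MHS}}}
\def\eis{{\mathrm{eis}}}\def\cusp{{\mathrm{cusp}}}\def\bd{{\mathrm{bd}}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\OutDer}{OutDer}
\DeclareMathOperator{\Rel}{Rel}\DeclareMathOperator{\Con}{Con}
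\renewcommand\Re{\operatorname{Re}}\renewcommand\Im{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Pollack's Relations in Higher Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The Eisenstein quotient $\cG_N^\eis$ of the relative completion of $\G(N)$, introduced by Hain \cite[\S16]{hain}, is an extension of $\SL_2$ by a prounipotent $\Q$-group with Lie algebra $\fu_N^\eis$. Its Hodge representations are the {\em Eisenstein variations} over the modular curve $Y(N)$. These are the admissible variations of mixed Hodge structure whose weight graded quotients are sums of Tate twists of symmetric powers of the standard variation. The unipotent fundamental group of an elliptic curve with its $N$-torsion removed has a Lie algebra $\fp_N$ of this kind, so there is a monodromy representation
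$$
\rho_N:\fu_N^\eis\to\OutDer\fp_N.
$$
The generators of $\fu_N^\eis$ are dual to Eisenstein series, and their images are explicit derivations. One would like to know which relations between these derivations already hold in $\fu_N^\eis$. The most optimistic guess is that they all do, so that $\rho_N$ is injective.

When $N=1$, Pollack \cite{pollack} showed that the quadratic relations between the derivations correspond to cusp forms. Using computations of Brown \cite{brown} and Terasoma, Hain proved that they all hold in $\Gr^W_\bullet\fu_1^\eis$ \cite[Thm.~19.4]{hain}. Pollack also attached to each cusp form an infinite sequence of congruences modulo depth three. Hain and Matsumoto \cite{hm} proved that these too lift to relations.

In this paper we find all levels at which Hain's theorem is true. The main result, Theorem~\ref{thm:main}, implies:
\begin{quote}
{\em The quadratic relations between the derivations of level $N$ all hold in $\Gr^W_\bullet\fu_N^\eis$ if and only if $N\in\{1,2,3,4,6\}$.}
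\end{quote}
For $N=2,3,4,6$ we prove the theorem of Hain and Matsumoto as well, together with its converse: the quadratic leading terms of the relations in $\Gr^W_\bullet\fu_N^\eis$ are exactly the cuspidal congruences.

At every other level the optimistic guess is false, and the kernel of $\rho_N$ is not finitely generated as an ideal. The relations that fail to lift come from units of $\Z[e^{2\pi i/N}]$. They survive the removal of further torsion points, so that $\fu_N^\eis$ is not detected by $\fp_M$ for any multiple $M$ of $N$. When $N$ is a prime $\ge7$, a positive proportion of the cuspidal congruences of large weight also fail to lift. We do not decide whether $\rho_N$ is injective for $N\in\{1,2,3,4,6\}$.

Sections~\ref{sec:eis} and~\ref{sec:monod} express the two kinds of relations in terms of cup products and of a three-term equation, respectively. Section~\ref{sec:symbols} bounds the number of solutions of this equation by a maximum principle for modular symbols. Section~\ref{sec:cup} shows that the cup products give only cuspidal solutions, and gives the matching lower bound.

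Several ingredients have antecedents. The derivations of level $N$ are due to Calaque and Gonzalez \cite{cg}, and their Hodge theory to Hopper \cite{hopper}. Relations between them in level $2$ were computed in low weights in \cite{level2}. The link between depth two and modular symbols is Goncharov's \cite{gon1}. The three-term relation for products of Siegel units is due to Brunault \cite{brunault} and Goncharov \cite{gon2}. Its $\GL_2(\Q)$-equivariant form appears in \cite{bpps} and its compatibility with Hecke operators in \cite{sv}; Lemma~\ref{lem:isog}(ii) and Proposition~\ref{prop:hecke} adapt those ideas. Proposition~\ref{prop:reg} is a version of Beilinson's Rankin--Selberg computation \cite{beilinson,ds,kato,brown}. Finally, our result resembles the situation for $\mathbb G_m-\mu_N$, where one has Deligne's faithfulness theorems at a few small levels \cite{deligne} and Goncharov's counterexamples at prime levels $\ge5$ \cite{gon1}.

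\subsection{Notation and Conventions}
Since level one is covered by \cite{hain,hm}, we assume that $N\ge2$. Set $Y(N)=\G(N)\backslash\fh$, regarded as an orbifold if $N=2$. Let $s_m(N)$ be the dimension of the space of cusp forms of $\G(N)$ of weight $m+2$, and let $\varphi$ be Euler's function.

Write $e(z)=e^{2\pi iz}$, $G_N=(N^{-1}\Z/\Z)^2$ and $G_\infty=(\Q/\Z)^2$. We identify $\alpha\in G_\infty$ with the torsion point $\alpha_1\tau+\alpha_2$ of $E_\tau=\C/(\Z+\Z\tau)$.

The variation with fiber $H_1(E_\tau,\Q)$ is denoted by $\V$, and its fiber over the base point by $V$. The basis $\ba,\bb$ corresponds to $1,\tau$, and $\bw=\tau\ba-\bb$. Set $V^{m,j}=S^mV\otimes(\det V)^j$. For $x\in V^*$ put $x_1=x(\ba)$ and $x_2=x(\bb)$.

\section{The Eisenstein Quotient and Deligne Cohomology}
\label{sec:eis}

\subsection{Eisenstein classes}
By the Manin--Drinfeld Theorem, $H^1(Y(N),S^k\V(1))$ is the sum of its cuspidal part and a Hodge structure $\cE_N^k$ of type $(0,0)$. The latter is spanned by the classes $E^k_\alpha$, $\alpha\in G_N$, of the forms
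$$
c_k\,G_{k+2,\alpha}(\tau)\,\bw^k d\tau,\qquad
G_{k+2,\alpha}(\tau)=\sum_{(c,d)\ne(0,0)}\frac{e(c\alpha_2-d\alpha_1)}{(c\tau+d)^{k+2}}.
$$
The constants $c_k\in(2\pi i)^{-k-1}\Q^\times$ do not depend on $N$ and are fixed in Section~\ref{sec:monod}. When $k=0$ we use Hecke summation and set $E^0_0=0$. A reference for these series is \cite[\S\S1,3]{kato}.

Summing the characters in the numerator shows that, for every prime $p$,
\begin{equation}
\label{eqn:dist}
E^k_{-\alpha}=(-1)^kE^k_\alpha,\qquad
E^k_{p\alpha}=p^k\sum_{\gamma\in G_p}E^k_{\alpha+\gamma}.
\end{equation}
Suppose that $\ell\equiv1\bmod N$ is prime and that $C\subset G_\ell$ has order $\ell$. Dividing by $C$ defines a map $\pi_C:Y(N\ell)\to Y(N)$, and the isogeny identifies $\pi_C^*\V$ with $\V$. The same computation gives
\begin{equation}
\label{eqn:isog_class}
\pi_C^*E^k_\alpha=\sum_{\gamma\in C}E^k_{\alpha+\gamma}
\qquad\text{if }\alpha\in G_N\text{ and }(k,\alpha)\ne(0,0).
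\end{equation}

\subsection{Generators and heads}
Set $\fe_N=\Gr^W_\bullet\fu_N^\eis$. This is a Lie algebra in the category of $\GL(V)$-modules, where $\Q(1)$ corresponds to $\det V$. By \cite[\S16]{hain},
$$
H_1(\fe_N)=\bigoplus_{k\ge0}\Hom(\cE_N^k,S^kV(1)).
$$
The module $S^kV(1)$ does not occur in $[\fe_N,\fe_N]$, so $H_1(\fe_N)$ lifts uniquely to a submodule of $\fe_N$.

Let $\cA_N$ be the free $\Sym V$-module on generators $t_\alpha$, $\alpha\in G_N$, each of which spans a copy of $\Q(1)$. We regard its elements as functions $\phi(\alpha,x)$ on $G_N\times V^*$ that are polynomial in $x$. Call $\phi$ {\em even} if $\phi(-\alpha,-x)=\phi(\alpha,x)$. Evaluation on the $E^k_\alpha$ identifies $H_1(\fe_N)$ with a submodule $D_N$ of $\cA_N$. Its elements are even and satisfy
\begin{equation}
\label{eqn:D}
\phi(0,0)=0,\qquad
\phi(p\alpha,x)=\sum_{\gamma\in G_p}\phi(\alpha+\gamma,px)\quad\text{for }p\mid N.
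\end{equation}

Elements of $\Lambda^2\cA_N$ are skew symmetric functions $P(\alpha,\beta;x,y)$. One has
$$
\Sym V\otimes\Sym V=\bigoplus_{m,j\ge0}V^{m,j}\otimes W^{m,j},
$$
where the space $W^{m,j}$ of highest weight vectors consists of the polynomials
$$
(x_1y_2-x_2y_1)^j\,Q(x_1,y_1),\qquad Q\text{ homogeneous of degree }m.
$$
We say that $P$ has {\em type $(m,j)$} if it takes values in $W^{m,j}$.

Call $P\in\Lambda^2D_N$ a {\em head} if the corresponding sum of brackets lies in the third term $L^3\fe_N$ of the lower central series. Thus the heads are the quadratic leading terms of relations. Denote the space of heads of type $(m,j)$ by $\Rel_N^{m,j}$. Since $S^mV(2)$ does not occur in $L^3\fe_N$, a head of type $(m,0)$ is itself a relation in $\fe_N$.

\subsection{Cup products}
We use the following results of \cite[\S18]{hain} and \cite{hain:db}. The groups $H^\bullet_\cD(Y(N),-)$ and $H^\bullet_\cD(\cG_N^\eis,-)$ are the Yoneda groups $\Ext^\bullet(\Q,-)$ of the categories of admissible variations and of Eisenstein variations, compatibly with products. In each case the kernel of $H^i_\cD\to H^i$ is $\Ext^1_\MHS(\Q,H^{i-1})$. In particular,
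\begin{equation}
\label{eqn:h2}
H^2_\cD(Y(N),\V^{m,j}(2))=\cX_N\oplus\big(\Ext^1_\MHS(\Q,\Q(j+1))\otimes\cE_N^m\big),
\end{equation}
where
$$
\cX_N=\Ext^1_\MHS\big(\Q,H^1_\cusp(Y(N),\V^{m,j}(2))\big).
$$

The classes $E^k_\alpha$ lift to Deligne cohomology. The lift is unique, except for a constant when $k=0$. Put $E_\alpha=\sum_kE^k_\alpha$ and let
$$
\bP(\alpha,\beta)\in\cX_N\otimes W^{m,j}
$$
be the cuspidal part of the $(m,j)$ component of $E_\alpha\cup E_\beta$. It does not depend on the lifts, and $\bP\in\cX_N\otimes\Lambda^2D_N$. The pullback $\cX_N\to\cX_M$ is injective when $N\mid M$, as it has a left inverse given by the trace. So $\bP$ extends to a function on $G_\infty^2$ with coefficients in $\bigcup_M\cX_M$.

\begin{proposition}
\label{prop:heads}
$\Rel_N^{m,j}=\{l(\bP):l\in\Hom_\Q(\cX_N,\Q)\}$.
\end{proposition}

\begin{proof}
By duality, we have to show that an equivariant map $\xi:\Lambda^2D_N\to V^{m,j}(2)$ factors through $L^2\fe_N/L^3\fe_N$ if and only if $\xi(\bP)=0$. Only finitely many weights of $D_N$ are involved, and we discard the others.

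Let $E\in H^1_\cD(\cG_N^\eis,D_N)$ lift the tautological class, and put $c=\xi_*(E\cup E)$. The image of $c$ in $\cX_N$ is $\xi(\bP)$. By \cite[Prop.~2.2]{hain}, $\xi$ factors as required if and only if $c$ vanishes in $H^2(\cG_N^\eis,V^{m,j}(2))$. If it does, then $c$ comes from the second summand of (\ref{eqn:h2}), and $\xi(\bP)=0$.

Conversely, suppose that $\xi(\bP)=0$. Then some class $c'=c-\sum_{i=1}^r z_i\cup e_i$, with $z_i\in\Ext^1_\MHS(\Q,\Q(j+1))$ and $e_i\in\cE_N^m$, vanishes on $Y(N)$. This class is the Yoneda product of an extension of $\Q$ by $A=D_N\oplus\Q(j+1)^r$ and an extension of $A$ by $V^{m,j}(2)$. Its vanishing means that the two extensions fit into one admissible variation with successive quotients $\V^{m,j}(2)$, $A$, $\Q$. Such a variation is Eisenstein. So $c'$ vanishes in $H^2_\cD(\cG_N^\eis,V^{m,j}(2))$. Since the $z_i$ vanish in ordinary cohomology, so does $c$.
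\end{proof}

\section{The Monodromy Representation}
\label{sec:monod}

The Lie algebra $\Gr^W_\bullet\fp_N$ is generated by $V$ and the $t_\alpha$, subject to $[\ba,\bb]=\sum t_\alpha$. It is free. Let $\fk$ be the ideal generated by the $t_\alpha$. Its abelianization is $\cA_N$, so the graded Lie algebra $\Gr\fk$ of its lower central series, the {\em depth filtration}, is free on $\cA_N$. The space $V$ acts on $\Gr\fk$ by commuting derivations and $G_N$ acts by translating the labels. For $\phi\in\Gr\fk$, let $\partial_\phi$ be the derivation of $\Gr\fk$ that commutes with both actions and takes $t_0$ to $[t_0,\phi]$.

For $\phi=\ba^k\cdot(t_\alpha+(-1)^kt_{-\alpha})$ there is a derivation $\delta_\phi$ of $\Gr^W_\bullet\fp_N$ with
$$
\delta_\phi(\ba)=0,\qquad \delta_\phi(\bb)\in[\fk,\fk],\qquad
\delta_\phi(t_\beta)=[t_\beta,\ba^k\cdot(t_{\beta+\alpha}+(-1)^kt_{\beta-\alpha})];
$$
see \cite[\S7.1]{hopper}. Set $\epsilon_\phi=\delta_\phi+\ad\phi$. Extend $\phi\mapsto\epsilon_\phi$ to all even $\phi\in\cA_N$ by linearity and $\GL(V)$-equivariance. The derivation of degree one of $\Gr\fk$ induced by $\epsilon_\phi$ is $\partial_\phi+\ad\phi$.

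We need one fact about the KZB connection of level $N$ \cite{cg}, \cite[\S\S7,10,11]{hopper}. It underlies the admissible variation $\fp_N$, and along the zero section it differs from the connection on $\Gr^W_\bullet\fp_N$, modulo $\ad t_0$, by
$$
\epsilon_{\phi(\tau)}\,d\tau,\qquad
\phi(\tau)=\sum_{(k,\alpha)\neq(0,0)}c_k\,G_{k+2,\alpha}(\tau)\,\bw^k\cdot t_\alpha.
$$
This fixes the $c_k$. As in \cite[\S15]{hain}, it follows that $\Gr^W_\bullet\rho_N$ takes $\phi\in D_N$ to $\epsilon_\phi$. The $\epsilon_\phi$ kill $t_0$, and the only inner derivations that do so are the multiples of $\ad t_0$. So a sum of brackets of the $\epsilon_\phi$ is inner only if it is zero.

Call $P\in\Lambda^2D_N$ a {\em congruence} if
\begin{equation}
\label{eqn:three}
P(\alpha,\beta;x,y)=P(\alpha,\beta-\alpha;x+y,y)+P(\alpha-\beta,\beta;x,x+y).
\end{equation}
Denote the space of congruences of type $(m,j)$ by $\Con_N^{m,j}$. As in \cite{hain}, a {\em quadratic relation} between the derivations means a linear relation between the $[\epsilon_\phi,\epsilon_\psi]$, where $\phi$ and $\psi$ are highest weight vectors of $D_N$.

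\begin{lemma}
\label{lem:three}
An element $P=\sum\phi_i\wedge\psi_i$ of $\Lambda^2D_N$ is a congruence if and only if $\sum[\epsilon_{\phi_i},\epsilon_{\psi_i}]$ raises the depth in $\fk$ by at least $3$. In particular, every head is a congruence. The congruences of type $(m,0)$, $m\ge0$, span the space of quadratic relations.
\end{lemma}

\begin{proof}
The derivation of degree two induced on $\Gr\fk$ is $\partial_\chi+\ad\chi$, where
$$
\chi=\sum_i\big([\phi_i,\psi_i]+\partial_{\phi_i}\psi_i-\partial_{\psi_i}\phi_i\big).
$$
It takes $\ba\cdot t_0$ to $[t_0,\ba\cdot\chi]$, so it vanishes if and only if $\chi=0$. In $\cA_N^{\otimes2}$ we have
$$
\partial_\phi\psi=\psi(\alpha,x+y)\,\phi(\beta-\alpha,y)-\phi(\alpha-\beta,x)\,\psi(\beta,x+y).
$$
Hence $\chi$ is the difference of the two sides of (\ref{eqn:three}).

Now suppose that the $\phi_i,\psi_i$ are highest weight vectors and that $\chi=0$. The subalgebra generated by the $\ba^k\cdot t_\alpha$ is free on them and imbeds in $\Gr\fk$. On this subalgebra, and on $\ba$, the computation above is exact. So $\sum[\epsilon_{\phi_i},\epsilon_{\psi_i}]$ kills $\ba$ and every $t_\alpha$. Its value on $\bb$ then commutes with $\ba$, and is therefore zero.
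\end{proof}

\section{Modular Symbols and Congruences}
\label{sec:symbols}

\subsection{Families of modular symbols}
Fix $(m,j)$ and identify $W^{m,j}$ with the $\GL_2(\Q)$-module $W=S^m\Q^2\otimes(\Lambda^2\Q^2)^{\otimes j}$. If $P=(x_1y_2-x_2y_1)^jQ$ and $u,v\in\Q^2$, write
$$
P(\alpha,\beta;u,v)=(u\wedge v)^j\,Q(\alpha,\beta;u,v)\in W.
$$
Denote the divisor $[\Q v]-[\Q u]$ on $\mathbb P^1(\Q)$ by $\{u,v\}$. A {\em modular symbol} is a homomorphism from the divisors of degree zero to $W_\C$ that is equivariant for some congruence subgroup of $\SL_2(\Z)$.

The symbols for a given subgroup form the compactly supported cohomology group $H^1_c$ of its modular curve \cite[\S4]{as}. By Eichler--Shimura, the space of all symbols is thus a direct sum $\cS_\cusp\oplus\cS_\bd$ of $\GL_2(\Q)$-modules. The {\em cuspidal} symbols are the integrals of holomorphic and anti-holomorphic cusp forms. The {\em boundary} symbols are those of the form $\{u,v\}\mapsto\Psi(\Q v)-\Psi(\Q u)$, where $\Psi:\mathbb P^1(\Q)\to W_\C$ is equivariant for a congruence subgroup. The $\G(N)$-invariants of the two summands have dimensions $2s_m(N)$ and $\dim\cE_N^m$.

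A {\em family} $\Phi$ of level $N$ assigns a symbol $\Phi_L(A)$ to each lattice $L\subset\Q^2$ and each $A\in G_N\otimes L$, equivariantly for $\GL_2(\Q)$. By Manin \cite{manin}, the divisors $\{u,v\}$ of the bases of $L$ generate all divisors of degree zero, with relations
$$
\{u,v\}=\{-u,v\}=-\{v,u\}=\{u+v,v\}+\{u,u+v\}.
$$
So the formula
$$
\Phi_L(\alpha\otimes u+\beta\otimes v)\{u,v\}=P(\alpha,\beta;u,v),\qquad L=\Z u\oplus\Z v,
$$
identifies families with the complex skew symmetric functions $P$ of type $(m,j)$ that are even in each argument and satisfy (\ref{eqn:three}). In particular, congruences are families. Every family is uniquely the sum of a cuspidal family and a boundary family.

\begin{lemma}
\label{lem:boundary}
Suppose that $C$ is a subgroup of $G_N$ and that $\psi$ is an even function on $G_N$ supported on $C$. Suppose that $\nu$ is a function on $G_N/C$ of parity $(-1)^m$. Then
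$$
P=\psi(\alpha)\nu(\beta)\,y_1^m-\nu(\alpha)\psi(\beta)\,x_1^m
$$
is a boundary family of type $(m,0)$. In particular, it satisfies (\ref{eqn:three}).
\end{lemma}

\begin{proof}
For $A=\alpha\otimes u+\beta\otimes v$, put $\Psi(\Q v)=\psi(\alpha)\nu(\beta)v^m$. Replacing $u$ by $u+v$ replaces $\beta$ by $\beta-\alpha$, which does not change this value. Neither do changes of sign. So $\Psi$ is well defined, and $\Psi(\Q v)-\Psi(\Q u)=P(\alpha,\beta;u,v)$.
\end{proof}

Taking $C=0$, we see that the functions $t_0\wedge\phi$ of type $(m,0)$, with $\phi$ even, are boundary families. Denote the space of them by $\cT$, and set $\cT=0$ when $j>0$. Since $t_0\notin D_N$, no non-zero congruence lies in $\cT$. We call a congruence {\em cuspidal} if its boundary part lies in $\cT$. In level one, this is the usual convention of taking period polynomials modulo $x^m-y^m$.

\subsection{Isogenies}
Suppose that $L\subset L'$ has prime index $p$, and let $\iota:G_\infty\otimes L\to G_\infty\otimes L'$ be the natural map. Consider the condition
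\begin{equation}
\label{eqn:isog}
\Phi_{L'}(\iota A)=\sum_{B\in\ker\iota}\Phi_L(A+B).
\end{equation}
If $u,v$ is a basis of $L'$ and $pu,v$ is a basis of $L$, then the value of (\ref{eqn:isog}) on $\{u,v\}$ is the distribution relation
\begin{equation}
\label{eqn:distP}
P(p\alpha,\beta;x,y)=\sum_{\gamma\in G_p}P(\alpha+\gamma,\beta;px,y).
\end{equation}
By (\ref{eqn:D}), congruences satisfy (\ref{eqn:distP}) for all $p\mid N$. Let $\cF_N$ be the space of families of level $N$ that satisfy the stronger condition (\ref{eqn:isog}) for all $p\mid N$. It is the sum of its cuspidal part $\cF_N^\cusp$ and its boundary part $\cF_N^\bd$.

\begin{lemma}
\label{lem:isog}
{\rm (i)} If $p\le3$ divides $N$, then (\ref{eqn:distP}) implies (\ref{eqn:isog}) for families of level $N$.

{\rm (ii)} The function $\bP$ on $G_\infty^2$ defines a family $\bPhi$ that satisfies (\ref{eqn:isog}) for every $p$. In particular, $\Rel_N^{m,j}\subseteq\cF_N$ for all $N$.
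\end{lemma}

\begin{proof}
(i) The two sides of (\ref{eqn:isog}) agree on $\{u,v\}$ whenever $u,v$ is a basis of $L$ with a member in $pL'$. Let $u,v$ be any basis of $L$. Since $p\le3$, the line $pL'/pL$ contains one of $u$, $v$, $u\pm v$. In the last case, use $\{u,v\}=\{u,u\pm v\}+\{u\pm v,v\}$.

(ii) Proposition~\ref{prop:heads} and Lemma~\ref{lem:three}, applied at all levels, show that $\bP$ satisfies (\ref{eqn:three}). For any independent $u,v\in L$, consider the finite sum
$$
\sum_{\alpha\otimes u+\beta\otimes v=A}\bP(\alpha,\beta;u,v),\qquad \alpha,\beta\in G_\infty.
$$
By (\ref{eqn:dist}), it depends only on $A$ and the lines $\Q u$, $\Q v$. Any three distinct lines have generators $u$, $v$, $u+v$ in $L$, so (\ref{eqn:three}) implies that the sum is additive in the divisor $\{u,v\}$. It therefore equals $\bPhi_L(A)\{u,v\}$. Comparing these sums for $L$ and $L'$ gives (\ref{eqn:isog}).
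\end{proof}

\subsection{A maximum principle}

\begin{proposition}
\label{prop:max}
For all $N$, $\dim\cF_N^\cusp\le\varphi(N)s_m(N)$. If $\varphi(N)\le2$, then $\dim\cF_N^\bd\le\dim\cE_N^m$.
\end{proposition}

\begin{proof}
We first define norms $\|\cdot\|_L$ on each of $\cS_\cusp$ and $\cS_\bd$ such that
\begin{equation}
\label{eqn:norms}
\|g\sigma\|_{gL}=\|\sigma\|_L\ \text{ for }g\in\GL_2(\Q),\qquad
\|\sigma\|_L\le\|\sigma\|_{L'}\ \text{ for }L\subset L'.
\end{equation}
The Petersson norm $\|\cdot\|$ on $\cS_\cusp$, normalized to be independent of the level, satisfies $\|g\sigma\|=|\det g|^{m/2+j}\|\sigma\|$. Take $\|\sigma\|_L=\operatorname{covol}(L)^{-m/2-j}\|\sigma\|$.

For a boundary symbol, $\Psi(\Q u)$ is fixed by a non-trivial unipotent element that fixes $u$. So $\Psi(\Q u)=c(u,v)\,u^m(u\wedge v)^j$ for each basis $u,v$ of $L$, and $|c|$ takes finitely many values. Take $\|\sigma\|_L=\max|c|$. When $m=0$, the function $\Psi$ is determined only up to a constant, and we minimize over that constant. Enlarging $L$ divides $u$ and $u\wedge v$ by integers, so (\ref{eqn:norms}) holds.

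Now let $\Phi$ lie in $\cF_N^\cusp$ or in $\cF_N^\bd$. A homomorphism $\chi:L\to(\Z/N)^2$ defines the character $\alpha\otimes u\mapsto e(\alpha\cdot\chi(u))$ of $G_N\otimes L$. Set
$$
\widehat\Phi_L(\chi)=\sum_A\chi(A)\Phi_L(A).
$$
Suppose that $L\subset L'$ has prime index $p\mid N$ and that $\chi$ extends to $L'$. Then it has $p^2$ extensions $\chi'$, whose average vanishes off the image of $G_N\otimes L$. So (\ref{eqn:isog}) gives
\begin{equation}
\label{eqn:mean}
\widehat\Phi_L(\chi)=p^{-2}\sum_{\chi'}\widehat\Phi_{L'}(\chi').
\end{equation}

There are finitely many $\GL_2(\Q)$-orbits of pairs $(L,\chi)$, so $\|\widehat\Phi_L(\chi)\|_L$ attains a maximum. Every $\chi$ lifts to an injection $X:L\to\Z^2$. Among the lifts of maximizing pairs, choose one with $[\Z^2:XL]$ minimal. If a prime $p\mid N$ divided this index, then $X$ would extend to a lattice $L'$ containing $L$ with index $p$. By (\ref{eqn:norms}) and (\ref{eqn:mean}), every extension of $\chi$ to $L'$ would also be maximizing, contrary to minimality. So the maximum is attained at a surjective $\chi$.

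Consequently $\Phi$ is determined by the symbols $\widehat\Phi_{\Z^2}(\chi)$ with $\chi\in\GL_2(\Z/N)$. If $N\ge3$, these $\chi$ form $\varphi(N)/2$ orbits under $\GL_2(\Z)$, each with stabilizer $\G(N)$. If $N=2$, they form one orbit. Its stabilizer also contains a reflection, which interchanges holomorphic and anti-holomorphic cusp forms. Both bounds follow.
\end{proof}

\section{Cup Products of Eisenstein Classes}
\label{sec:cup}

\subsection{Hecke operators}

\begin{proposition}
\label{prop:hecke}
Every head of type $(m,j)$ is a cuspidal congruence.
\end{proposition}

\begin{proof}
Fix a prime $\ell\equiv1\bmod N$. The Hecke operator $T=\sum_C\pi_C^*$ acts on the Hodge structure $H^1_\cusp(Y(N),\V^{m,j})$, and hence on $\cX_N$. Its eigenvalues are $\ell^{-m-j}$ times the classical ones. Define an operator on families by
$$
(T'\Phi)_L(A)=\sum_{[L':L]=\ell}\Phi_{L'}(\iota A).
$$
It preserves cuspidal families and boundary families.

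The subgroups $C\otimes L$ of $G_\ell\otimes L$ together contain $0$ exactly $\ell+1$ times, each tensor of rank one once, and nothing else. The same is true of the subgroups $\ker\iota$. So (\ref{eqn:isog_class}) and Lemma~\ref{lem:isog}(ii) give
$$
T\bPhi_L(A)\equiv\sum_C\sum_{B\in C\otimes L}\bPhi_L(A+B)
=\sum_{L'}\sum_{B\in\ker\iota}\bPhi_L(A+B)=(T'\bPhi)_L(A).
$$
The error in the first step comes from the exceptional class $E^0_0$ in (\ref{eqn:isog_class}). It has the form $t_0\wedge\phi$, and so lies in $\cX_N\otimes\cT$.

On boundary families, $T'$ is the scalar $\kappa=\ell^{-m-j}(1+\ell^{m+1})$. To see this, choose the functions $\Psi$ equivariantly; when $m=0$, normalize them to have mean zero on the cusps. Fix a primitive $u\in L$. For a suitable basis $u,v$ of $L$, one of the lattices $L'$ has basis $u/\ell,v$, and each of the other $\ell$ has a basis $u,v/\ell$. The coordinates of $A$ do not change, as $\ell\equiv1\bmod N$. So $\Psi(\Q u)$ is multiplied by $\ell^{-m-j}$ in the first case and by $\ell^{-j}$ in the others.

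Let $h$ be the characteristic polynomial of $T$ on $H^1_\cusp$. Then $h(T)$ kills $\cX_N$, so $h(T')\bPhi\in\cX_N\otimes\cT$. By Proposition~\ref{prop:heads}, $h(\kappa)$ times the boundary part of any head lies in $\cT$. Deligne's bound $2\ell^{(m+1)/2}$ on the classical eigenvalues implies that $h(\kappa)\ne0$.
\end{proof}

\subsection{The real regulator}

\begin{proposition}
\label{prop:reg}
For all $m,j\ge0$, $\dim\Rel_N^{m,j}\ge\min(\varphi(N),2)\,s_m(N)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:heads}, $\dim\Rel_N^{m,j}$ is the dimension of the $\Q$-span of the cup products in $\cX_N$. This is at least the dimension of their $\R$-span in the corresponding group of real extensions. As $F^0H^1_\cusp(Y(N),\V^{m,j}(2))=0$, that group is isomorphic to $H^1_\cusp(Y(N),S^m\V_\R)$. It is dual to the space of the $\Re\omega_f$, where $\omega_f=f\bw^md\tau$ and $f$ is a cusp form of weight $m+2$.

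Identify $V$ with $\Q^2$ so that $\bw=\tau e_1+e_2$, and let $\sigma=\Re\int\omega_f$ be the $S^m\R^2$-valued symbol of $f$. Let $\GL_2(\Q)$ act isometrically on such symbols by
$$
g*\sigma=\operatorname{sgn}(\det g)^{m+j}\,|\det g|^{-m/2}\,g\sigma.
$$
Assume that $\Re\omega_f$ annihilates all cup products. When $N=2$, assume also that $\sigma$ is fixed by $\operatorname{diag}(-1,1)$; such $\sigma$ form a space of dimension $s_m(2)$. It suffices to prove that $\sigma=0$.

{\em Step 1: the cup product.} For $\chi\in(\Z/N)^2$ and $s>0$, set
\begin{align*}
\omega^k_\chi&=\sum_\lambda\frac{\bw^kd\tau}{\lambda^{k+2}}\Big(\frac{\Im\tau}{|\lambda|^2}\Big)^s,\\
F^k_\chi&=\frac{\Im\tau}{k+1}\sum_\lambda\sum_{a+b=k}
\frac{\bw^a\overline\bw^b}{\lambda^{a+1}\bar\lambda^{b+1}}\Big(\frac{\Im\tau}{|\lambda|^2}\Big)^s,
\end{align*}
where $\lambda=c\tau+d\ne0$ and $(c,d)\equiv\chi$. When $k=0$, {\em correct} both series by subtracting their averages over all $\chi$. The corrected series converge as $s\to0$, with uniformly moderate growth. Their limits $(\omega,F)$ satisfy $dF=\Im\omega$, as one checks on the term $\lambda=1$ and transports by $\SL_2(\R)$. After division by $2\pi i$ to remove the Tate twist, $\cE_N^k\otimes\R$ contains the class of $\omega$, and $(\omega,F)$ is a lift of it to real Deligne cohomology.

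The cup product of two such pairs is represented, up to sign, by $F_1\Re\omega_2-\Re\omega_1\,F_2$; see \cite{beilinson,ds}. Stokes' Theorem gives $\int\omega_f\wedge d(F_1F_2)=0$. So the pairing of the product with $\Re\omega_f$ is $\pm\Re\int\omega_f\wedge\overline\omega_1F_2$. Here the coefficients are contracted by the invariant form
$$
(u^m,v^{k_1},w^{k_2})\mapsto
\langle u,v\rangle^{k_1-j}\langle u,w\rangle^{k_2-j}\langle v,w\rangle^j,
$$
where $k_1=m+j-r$ and $k_2=j+r$ for some $0\le r\le m$. Only the term $\bw^j\overline\bw^r$ of $F_2$ contributes.

Let $\chi\in\GL_2(\Z/N)$ have rows $\chi_1,\chi_2$, and put $n=m+j+1$. For the uncorrected series $\omega^{k_1}_{\chi_1}$ and $F^{k_2}_{\chi_2}$, the integral is a non-zero real constant times
$$
I_s(\chi,r)=i^n\int_{Y(N)}f(\tau)\sum_{g\equiv\chi}
\frac{(\Im\tau)^{n+2}}{\bar\lambda_1^{k_1+2}\lambda_2^{j+1}\bar\lambda_2^{r+1}}
\Big(\frac{\Im\tau}{|\lambda_1\lambda_2|}\Big)^{2s}d\mathrm{vol}.
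$$
The sum is over integral matrices, $(\lambda_1,\lambda_2)^T=g(\tau,1)^T$, and $d\mathrm{vol}$ is the hyperbolic measure.

{\em Step 2: unfolding.} The expression converges absolutely, so we may unfold each coset $g\G(N)$. Suppose that $d=\det g>0$. Substitute $z=g\tau=te^{i\theta}$, and put $f_g(z)=\lambda_2^{m+2}f(\tau)$. The unfolded integral is
$$
i^nd^{-n-2-2s}\int_0^\pi e^{i(k_1+2)\theta}\sin^{n+2s}\theta\int_0^\infty f_g(te^{i\theta})\,t^r\,dt\,d\theta.
$$
By Cauchy's Theorem, this equals
$$
d^{-n-2-2s}J(s)\int_0^{i\infty}f_g(z)z^rdz,\qquad
J(s)=i^n\int_0^\pi e^{i(n-2r)\theta}\sin^{n+2s}\theta\,d\theta.
$$
The number $J(s)$ is real, and $J(0)=\pm2^{-n}\pi\binom nr\ne0$. On the other hand, the value of $g*\sigma$ on the path from $0$ to $i\infty$ is
$$
(g*\sigma)\{e_2,e_1\}=d^{-m/2-1}\Re\int_0^{i\infty}f_g(z)(ze_1+e_2)^mdz.
$$
Changing the sign of the first row of $g$ multiplies the unfolded integral by $(-1)^{k_1}$. It does the same to the coefficient of $e_1^re_2^{m-r}$ in $(g*\sigma)\{e_2,e_1\}$. Therefore $\Re I_s(\chi,r)/J(s)$ is a non-zero constant times the coefficient of $e_1^re_2^{m-r}$ in $Z_s(\chi)\{e_2,e_1\}$, where
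$$
Z_s(\chi)=\sum_{g\G(N),\ g\equiv\chi}|\det g|^{-m/2-j-2-2s}\,g*\sigma.
$$

{\em Step 3: the Euler product.} Consider the finite dimensional space of $\GL_2(\Z)$-equivariant maps from $\GL_2(\Z/N)$ to real cuspidal symbols, for the action $*$. It contains a map $\tilde\sigma$ that is supported on the orbit of $1$ and has $\tilde\sigma(1)=\sigma$. For $d$ prime to $N$, it carries the Hecke operators
$$
(T(d)\tilde\sigma)(\chi)=\sum_{g\GL_2(\Z),\ |\det g|=d}g*\tilde\sigma(g^{-1}\chi),
$$
where $g$ is integral. Up to a factor of $2$ when $N=2$, we have
$$
Z_s=\sum_{(d,N)=1}d^{-w}T(d)\tilde\sigma
=\prod_{p\nmid N}\big(1-T(p)p^{-w}+S(p)p^{1-2w}\big)^{-1}\tilde\sigma,
$$
where $w=m/2+j+2+2s$ and $S(p)$ is the isometry given by the scalar matrix $p$. Deligne's bound says that $\|T(p)\|\le2\sqrt p$. So the product converges absolutely to an invertible operator for $w>3/2$. In particular, $Z_0=\lim_{s\to0}Z_s$ exists, and it vanishes only if $\sigma=0$.

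{\em Step 4: vanishing of $Z_0$.} If $j>0$, no corrections occur. Our assumption then gives $Z_0(\chi)\{e_2,e_1\}=0$ for all $\chi$, and equivariance gives $Z_0=0$.

If $j=0$, the correction for $k_1=0$ depends only on $\chi_2$, and that for $k_2=0$ only on $\chi_1$. So there are functions $h,h'$ with
$$
Z_0(\chi)\{e_2,e_1\}=h(\chi_2)e_1^m-h'(\chi_1)e_2^m.
$$
Fix $\chi$. By equivariance, there are $\G(N)$-equivariant functions $\Psi,\Psi'$ of primitive vectors such that $Z_0(\chi)\{v,u\}=\Psi(u)-\Psi'(v)$ for every oriented basis $u,v$ of $\Z^2$. Comparing $v$ with $v'=v\pm u$ gives $Z_0(\chi)\{v,v'\}=\Psi'(v')-\Psi'(v)$ for every basis $v,v'$. So the cuspidal symbol $Z_0(\chi)$ is a boundary symbol, and hence zero.
\end{proof}

\section{Relations in $\fu_N^\eis$}

\begin{theorem}
\label{thm:main}
Suppose that $N\ge2$.
\begin{enumerate}
\item[(i)] If $N\in\{2,3,4,6\}$, then every quadratic relation between the derivations of level $N$ holds in $\Gr^W_\bullet\fu_N^\eis$. Moreover, for all $m,j\ge0$, the heads of type $(m,j)$ are exactly the cuspidal congruences. They form a space of dimension $\varphi(N)s_m(N)$.

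\item[(ii)] For every other $N$ and every $m\ge0$, some quadratic relation of type $(m,0)$ does not hold in $\Gr^W_\bullet\fu_N^\eis$. If $m>0$ and $Y(N)$ has $c_N$ cusps, then
$$
\dim\big(\Con_N^{m,0}/\Rel_N^{m,0}\big)\ge\big(\varphi(N)/2-1\big)c_N.
$$
The kernel of $\rho_N$ is not finitely generated as an ideal, and for no multiple $M$ of $N$ does $\fu_M^\eis\to\fu_N^\eis$ factor through the image of $\rho_M$.

\item[(iii)] If $N=p\ge7$ is prime and $j$ is fixed, then the codimension of $\Rel_p^{m,j}$ in the space of cuspidal congruences is at least
$$
\frac{p^3-5p^2-p-7}{24}\,m-O(1)\qquad\text{as }m\to\infty.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:isog}(i), all congruences lie in $\cF_N$. If $j>0$, Propositions~\ref{prop:reg}, \ref{prop:hecke} and~\ref{prop:max} give
$$
\varphi(N)s_m(N)\le\dim\Rel_N^{m,j}\le\dim\{\text{cuspidal congruences}\}\le\varphi(N)s_m(N).
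$$

If $j=0$, the space $\cF_N$ also contains the families $t_0\wedge\phi$ of type $(m,0)$ with $\phi\in D_N$, since these satisfy (\ref{eqn:distP}). They form a space of dimension $\dim\cE_N^m$ that contains no non-zero congruence. So Proposition~\ref{prop:max} gives $\dim\Con_N^{m,0}\le\varphi(N)s_m(N)$. By Proposition~\ref{prop:reg}, $\Con_N^{m,0}=\Rel_N^{m,0}$. The assertions now follow from Lemma~\ref{lem:three} and Proposition~\ref{prop:hecke}.

(ii) Here $\varphi(N)>2$. Let $\lg:\C^\times\to\Q$ be a homomorphism that kills $\Q^\times$. Define an even function $\psi$ on $G_\infty$ by
$$
\psi(\alpha)=\lg\big(1-e(\alpha_2)\big)\ \text{ if }\alpha_1=0\ne\alpha_2,
\qquad\psi(\alpha)=0\ \text{ otherwise}.
$$
We claim that its restriction to $G_M$ lies in $D_M$ for every $M$.

The class $E^0_\alpha$ is a fixed multiple of $d\log g_\alpha$, where $g_\alpha\in\mathcal O(Y(M))^\times\otimes\Q$ is the Siegel unit. These units are permuted by $\SL_2(\Z/M)$, and $\psi(\alpha)$ is the value of $\lg$ on the leading coefficient of $g_\alpha$ at $i\infty$ \cite[\S1]{kato}. If $\sum n_\alpha E^0_\alpha=0$, then $\prod g_\alpha^{n_\alpha}$ is a constant $c$, and $\lg c=\sum n_\alpha\psi(\alpha)$. Averaging over $\SL_2(\Z/M)$ expresses $c$ as a product of rational powers of the units $\prod_{\operatorname{ord}\alpha=d}g_\alpha$. These have rational leading coefficients. So $\lg c=0$, which proves the claim.

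Taking residues at $i\infty$ shows that $D_M$ also contains
$$
\nu(\alpha,x)=B_{m+2}(\alpha_1)\,x_1^m,
$$
where $B_{m+2}$ is the periodic Bernoulli function and where $t_0/6$ is to be subtracted if $m=0$. Apply Lemma~\ref{lem:boundary} with $C=\{\alpha_1=0\}$, and with $C=0$ for the subtracted term. It shows that $\psi\wedge\nu$ is a congruence of level $M$ and a boundary family. By Lemma~\ref{lem:three},
\begin{equation}
\label{eqn:unit}
[\epsilon_\psi,\epsilon_\nu]=0\quad\text{at every level }M.
\end{equation}

The cyclotomic units have finite index in $\Z[e(1/N)]^\times$, which has rank $\varphi(N)/2-1>0$. So, as $\lg$ varies, the restrictions of $\psi$ to $G_N$ span a space of at least this dimension. If the restriction is non-zero, then so is $\psi\wedge\nu\in\Lambda^2D_N$. For $m=0$, this uses the fact that $B_2$ has no rational zero. A boundary congruence that is a head lies in $\cT$ by Proposition~\ref{prop:hecke}, and is therefore zero. Hence $[\psi,\nu]\notin L^3\fe_N$. With (\ref{eqn:unit}) and the exactness of $\Gr^W_\bullet$, this proves the first assertion and the last.

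Translating by $\SL_2(\Z/N)$ gives such relations at every cusp. When $m>0$, the residues at the cusps are linearly independent functionals on $\cE_N^m$. We thus obtain $(\varphi(N)/2-1)c_N$ independent boundary congruences, which proves the inequality.

Finally, $\phi\mapsto\epsilon_\phi$ is injective on $D_N$ modulo $\ad t_0$, because $\partial_\phi+\ad\phi$ takes $\ba\cdot t_0$ to $[t_0,\ba\cdot\phi]$. So the kernel of $\Gr^W_\bullet\rho_N$ lies in $L^2\fe_N$. Its image in $L^2\fe_N/L^3\fe_N$ is infinite dimensional, so it is not a finitely generated ideal. The same then holds for $\ker\rho_N$.

(iii) We count families of level $p$ by the $\GL_2(\Z)$-orbits in $G_p\otimes\Z^2$. The tensors of rank two contribute $\varphi(p)s_m(p)$ cuspidal families. Those of rank one form $p+1$ orbits. Each has stabilizer generated by $\G_1(p)$ and a reflection, and so contributes
$$
\dim S_{m+2}(\G_1(p))=(p^2-1)m/24+O(1).
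$$
The boundary families form a space of bounded dimension.

Comparison with the number $(p^2-1)/2$ of cusps shows that $D_p$ consists of all even solutions of (\ref{eqn:D}). So the congruences are cut out of the families by (\ref{eqn:distP}) and $O(1)$ further conditions. The difference of the two sides of (\ref{eqn:distP}) does not depend on $\alpha$, and is even in $x$ and in $(\beta,y)$. Its vanishing therefore imposes at most $(p^2+1)m/4+O(1)$ conditions. Thus the cuspidal congruences form a space of dimension at least
$$
\varphi(p)s_m(p)+\Big(\frac{(p+1)(p^2-1)}{24}-\frac{p^2+1}{4}\Big)m-O(1).
$$
By Lemma~\ref{lem:isog}(ii) and Proposition~\ref{prop:max}, $\dim\Rel_p^{m,j}\le\varphi(p)s_m(p)+O(1)$.
\end{proof}

\begin{example}
The first relation that fails to lift has $N=5$ and $m=0$. Here $\psi$ takes the value $1$ at $(0,\pm1/5)$, the value $-1$ at $(0,\pm2/5)$, and vanishes elsewhere. The unit responsible is the golden ratio. In this case one can see directly that $[\psi,\nu]\ne0$ in $\fe_5$. The curve $Y(5)$ has genus zero, so its unipotent fundamental group is mixed Tate, and its Lie algebra is a free quotient of $\fu_5^\eis$ in which $\psi$ and $\nu$ are independent generators.
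\end{example}

\end{document}
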